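\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\newcommand{\bdd}{\partial}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Planar presentations and descending diagrams]{Planar presentations, descending diagrams and the width of satellite knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scharlemann and Schultens proved that a planar presentation of a $3$-manifold whose connectivity graph is a tree is braid equivalent to an unknotted graph complement. We give a short proof. Such a presentation determines a drawing of a graph in the $2$-sphere for which every choice of crossings can be realized by braid moves, and a descending choice unknots the graph. Their Heegaard reimbedding theorem and their lower bounds for the width of satellite and composite knots follow.
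\end{abstract}

\maketitle

The width of a knot, which Gabai \cite{G} defined in order to put knots in thin position, is easy to bound from above and hard to bound from below. One of the few general lower bounds is due to Scharlemann and Schultens \cite{SS}: a satellite knot is at least as wide as its pattern, and so $w(K_1\# K_2)\geq \max\{w(K_1),w(K_2)\}$. Blair and Tomova \cite{BT}, building on examples proposed by Scharlemann and Thompson \cite{ST}, showed that this inequality is sharp. The bound comes from unknotting the companion solid torus without changing the height of any of its points. The same reimbedding has since been used in \cite{H} and \cite{BO}. It rests on the main theorem of \cite{SS}, their Theorem 5.1, whose terms are recalled in Section \ref{sec:prelim}.

\bigskip

\noindent{\bf Theorem \ref{thm:main}.} {\it If the connectivity graph of a planar presentation $(M,h)$ is a tree, then $(M,h)$ is braid equivalent to an unknotted graph complement.}

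\bigskip

The proof in \cite{SS}, the only one we know of, is an induction over the tree in which the part of $M$ already treated is kept unknotted at every stage. This requires a uniqueness theorem for unknotted graphs, a special embedding of an arbitrary bipartite graph together with edge slides that flatten it, a gluing lemma, and separate arguments for the two ways of passing an unnested saddle. The source of the difficulty, as \cite{SS} explains, is that two planar graphs can be glued to form a non-planar one.

Here we allow the graph to have crossings and do all the unknotting at the end. Cut $M$ along regular levels into pieces with at most one critical point each. A single model, valid for every kind of critical point, shows that each piece is the exterior of a forest lying in the equatorial sphere of a punctured $S^3$. Because the pieces are arranged in a tree, their equatorial spheres combine into one sphere. Join up the forests in this sphere, with crossings where necessary. All the crossings occur at the levels where $M$ was cut, so braid moves let us choose them as we please. We choose them to make the diagram descending.

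That a descending diagram of a graph has the simplest possible exterior is not new. For connected graphs, Lemma \ref{lemma:descend} is essentially a statement about handlebody-knots that Akimoto \cite[Section 3]{A} records and attributes to Iwakiri \cite{I} and to earlier work on graph projections. The method of lifting a projection by a height function goes back to Taniyama \cite{T}; compare also Kawauchi's monotone diagrams \cite{K}. We include a proof. The idea of viewing parts of $M$ as graph exteriors is from \cite[Lemma 3.2]{SS}, where unnested saddles are excluded. What we add is the observation that the whole presentation, unnested saddles included, is governed by one diagram whose crossings are free. No result of \cite{SS} is used.

Section \ref{sec:pieces} cuts $M$ into pieces, Section \ref{sec:graphs} contains the two lemmas on graph exteriors, and Section \ref{sec:braid} proves the theorem. For completeness, Sections \ref{sec:heegaard} and \ref{sec:width} derive the applications to reimbedding and to width. There we follow \cite{SS} closely.

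\section{Preliminaries}\label{sec:prelim}

Manifolds are compact and oriented. We pass between the smooth and PL categories, and round corners, without comment. A surface is {\em planar} if each of its components is a sphere with zero or more holes. A ball counts as a handlebody. If $\Lambda$ is a finite graph properly embedded in a $3$-manifold $W$ and $\eta(\Lambda)$ is an open regular neighborhood, then $W-\eta(\Lambda)$ is the {\em exterior} of $\Lambda$ and $\bdd W-\eta(\Lambda)$ is its {\em planar part}. The following definitions are those of \cite{SS}.

\begin{defin}
Let $M$ be a $3$-manifold with $\bdd M\neq\emptyset$. A {\em planar presentation} of $M$ is a submersion $h:M\to\R$ such that $h|\bdd M$ is a Morse function with distinct critical values and $P^t=h^{-1}(t)$ is planar for each regular value $t$ of $h|\bdd M$.
\end{defin}

Critical points and regular values will always be those of $h|\bdd M$. Let $x_1,\dots,x_n$ be the critical points at which the number of components of $P^t$ changes, and put $s_i=h(x_i)$. In \cite{SS} these points are called the unnested saddles and the external maxima and minima.

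\begin{defin}
The {\em connectivity graph} $\Gamma$ has a vertex for each component of $M-\bigcup_i P^{s_i}$. Each component of each $P^{s_i}-x_i$ gives an edge, which joins the vertices on its two sides.
\end{defin}

\begin{defin}
A {\em braid move} at a regular value $t$ cuts $M$ along $P^t$ and reglues by an orientation preserving homeomorphism of $P^t$ that fixes $\bdd P^t$ pointwise. Planar presentations related by finitely many braid moves are {\em braid equivalent}.
\end{defin}

Finally, a $3$-manifold is an {\em unknotted graph complement} if it is homeomorphic to the exterior in $S^3$ of a graph that lies in $S^2\subset S^3$. (There is also a relative notion in \cite{SS}. It serves to carry the induction there, and we will not need it.) Every connected sum of handlebodies is an unknotted graph complement: for each summand of genus $g$, draw a wedge of $g$ circles in its own disk in $S^2$.

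\section{The connectivity graph and the pieces of a presentation}\label{sec:pieces}

Fix a planar presentation $(M,h)$. Choose regular values $t_0<\dots<t_m$ so that $h(M)\subset(t_0,t_m)$ and each interval $(t_{i-1},t_i)$ contains exactly one critical value. A {\em piece} is a component $X$ of some $h^{-1}[t_{i-1},t_i]$. The {\em ends} of $X$ are the components of $X\cap(P^{t_{i-1}}\cup P^{t_i})$.

\begin{lemma}\label{lemma:product}
Each piece $X$ is homeomorphic to $Q\times[0,1]$, where $Q$ is a $2$-sphere with holes, in such a way that the ends on one side of $X$ make up $Q\times\{1\}$ and those on the other side make up $Q'\times\{0\}$. Here either $Q'=Q$, or
\[ Q'=Q\cap(D_1\cup\dots\cup D_k) \]
for some $k\geq0$ disjoint disks $D_j$ in the sphere whose boundaries lie in the interior of $Q$.
\end{lemma}

\begin{proof}
If $X$ contains no critical point, it is a product and $Q'=Q$. Otherwise let $x$ be its critical point. Replacing $h$ by $-h$ if necessary, assume that the inward normal at $x$ points up. Let $Q$ be the top of $X$, let $Q'$ be its bottom, and let $A=X\cap\bdd M$. The component $F$ of $A$ that contains $x$ is the only one that is not an annulus running from bottom to top.

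A partition of unity gives a vector field on $X$ that increases $h$ at unit rate and points strictly into $M$ along $A$. Every flow line enters $X$ through $Q'\cup A$ and leaves through $Q$. So $X$ is the product $Q\times[0,1]$ pinched along $\bdd Q$, and in particular $Q$ is connected. Opening out the pinch turns a collar of $\bdd Q$ in $A$ into $\bdd Q\times[0,1]$, and we may take this collar to include the annuli $A-F$. Then $Q\times\{0\}$ is the union of $Q'$ and a copy of $F$.

Now cap off $Q$ to a sphere. The union of $F$ with the caps it meets is connected, so its complementary regions are disks $D_j$. The part of $Q$ in these disks is $Q'$.
\end{proof}

Let $T$ be the graph with a vertex for each piece and an edge for each component of each $P^{t_i}$, joining the two pieces of which that component is an end.

\begin{lemma}\label{lemma:tree}
$\Gamma$ is a tree if and only if $T$ is a tree.
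\end{lemma}

\begin{proof}
Each graph is dual to a two-sided surface in $M-\{x_1,\dots,x_n\}$. So each is a tree exactly when $M$ is connected and every component of the corresponding surface separates. A component of $P^{s_i}-x_i$ is parallel to a component of the next cutting level above or below it. Hence if $T$ is a tree, so is $\Gamma$.

Suppose that $T$ contains a cycle. A highest piece on the cycle has two lower ends that do not separate $M$. By Lemma \ref{lemma:product} it has only one upper end, so it contains some $x_i$. Its lower ends are then parallel to components of $P^{s_i}-x_i$, and $\Gamma$ is not a tree.
\end{proof}

\section{Flat forests and descending diagrams}\label{sec:graphs}

In this section and the next, regard $S^3$ as $\R^3\cup\{\infty\}$ and let $\Pi$ be the sphere $\{z=0\}\cup\{\infty\}$. The coordinate $z$ has nothing to do with $h$.

\begin{lemma}\label{lemma:flat}
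For each piece $X$ there are
\begin{enumerate}
\item a manifold $W$, obtained from $S^3$ by deleting the interiors of disjoint balls, one for each end of $X$, each symmetric under reflection in $\Pi$ and meeting $\Pi$ in a disk,
\item a forest $G\subset W\cap\Pi$, properly embedded in $W$, and
\item an orientation preserving homeomorphism from $X$ to the exterior of $G$ in $W$ that carries the ends of $X$ to the planar part.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $Q$ and $Q'$ from Lemma \ref{lemma:product}, and let $B$ be the unit ball. Place $Q$ in $\bdd B$ so that its holes and the disks $D_j$ are round, smaller than hemispheres, and centered on the equator $\Pi\cap\bdd B$. Identify $Q\times[0,1]$ with $\{rq : q\in Q,\ 1\leq r\leq 2\}$. This is the shell $1\leq r\leq2$ with a radial tube drilled out over each hole. If $Q'=Q$, let $W$ be the shell and let $G$ consist of the cores of the tubes.

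Otherwise let $B_j\subset B$ be the convex hull of $D_j$, and let $C$ be the closure of $B-\bigcup_j B_j$. Let $W$ be the ball of radius $2$ with the interiors of the $B_j$ deleted. Then $W$ is the union of $Q\times[0,1]$, the tubes, and the convex ball $C$.

A tube over a hole in $D_j$ runs from $B_j$ to the outer sphere; make its core a component of $G$. The remaining tubes, together with $C$, form a regular neighborhood in $W$ of a star centered at the origin. The star has one radial leg along each of these tubes and one to the center of the flat face of each $B_j$. Make it the last component of $G$; see Figure \ref{fig:flat}. Then $G\subset\Pi$, the exterior of $G$ is $Q\times[0,1]$, and the planar part is $(Q\times\{1\})\cup(Q'\times\{0\})$.

In both cases reflection in $\Pi$ preserves the model, so the homeomorphism can be chosen to preserve orientation.
\end{proof}

\begin{figure}[tbh]
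\centering
\begin{tikzpicture}[scale=.64]
\begin{scope}
\draw (0,0) circle (2); \draw[dashed] (0,0) circle (1);
\draw[very thick] (0,0)--(0,2); \fill (0,0) circle (.08);
\end{scope}
\begin{scope}[xshift=4.7cm]
\draw (0,0) circle (2); \draw[dashed] (0,0) circle (1);
\filldraw[fill=gray!30] (205:1) arc (205:335:1) -- cycle;
\draw[very thick] (0,-.423)--(0,0); \fill (0,0) circle (.08);
\foreach \a in {235,270,305} {\draw[very thick] (\a:1)--(\a:2);}
\end{scope}
\begin{scope}[xshift=9.4cm]
\draw (0,0) circle (2); \draw[dashed] (0,0) circle (1);
\filldraw[fill=gray!30] (205:1) arc (205:335:1) -- cycle;
\draw[very thick] (0,-.423)--(0,0) (0,0)--(60:2) (0,0)--(120:2);
\fill (0,0) circle (.08);
\foreach \a in {235,270,305} {\draw[very thick] (\a:1)--(\a:2);}
\end{scope}
\begin{scope}[xshift=14.1cm]
\draw (0,0) circle (2); \draw[dashed] (0,0) circle (1);
\filldraw[fill=gray!30] (-55:1) arc (-55:55:1) -- cycle;
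\filldraw[fill=gray!30] (125:1) arc (125:235:1) -- cycle;
\draw[very thick] (-.574,0)--(.574,0) (0,0)--(0,2);
\fill (0,0) circle (.08);
\foreach \a in {-30,0,30,160,200} {\draw[very thick] (\a:1)--(\a:2);}
\end{scope}
\end{tikzpicture}
\caption{The model, seen in $\Pi$, for an external extremum, an internal extremum, a nested saddle and an unnested saddle. The balls $B_j$ are shaded and $G$ is bold.}\label{fig:flat}
\end{figure}

A {\em drawing} of a finite graph is a map of it to $\Pi$ that is an embedding except for finitely many transverse double points, none at a vertex. Choosing the upper strand at each double point determines an embedding of the graph in $S^3$ up to isotopy.

\begin{lemma}\label{lemma:descend}
In any drawing of a non-empty finite graph $\Lambda$, the crossings can be chosen so that the exterior of $\Lambda$ in $S^3$ is a connected sum of handlebodies.
\end{lemma}

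\begin{proof}
After an isotopy and a subdivision, we may assume that the drawing lies in the plane $z=0$ and that its edges are straight.

Suppose first that $\Lambda$ is connected. List its vertices $v_0,v_1,\dots$ so that each one after $v_0$ is adjacent to an earlier one. Lift them vertically to heights $z(v_0)>z(v_1)>\cdots$, keeping the edges straight. Two edges that cross in the drawing have four distinct endpoints, so for generic heights the lift is an embedding. This is our choice of crossings. We show that the exterior is a handlebody.

For $t$ not the height of a vertex, let $Z_t$ be the ball $\{z\leq t\}\cup\{\infty\}$ and let $E_t$ be the exterior of $\Lambda\cap Z_t$ in $Z_t$. For very negative $t$ this is a ball, and it changes only when $t$ passes a vertex.

Let $v\neq v_0$ be a vertex, and take $s$ and $t$ just below and just above $z(v)$. The number $u$ of edges leaving $v$ upward is at least one, by our ordering. These edges meet the plane $z=t$ in $u$ points near $v$. String the points together along an embedded arc in that plane, near $v$, and let $\Delta$ be the cone on the arc with apex $v$. (If $u=1$, the arc is a point.) The upward edges divide $\Delta$ into $u-1$ triangles, which give $u-1$ disjoint proper disks in $E_t$. Cutting $E_t$ along these disks amounts to removing a neighborhood of $\Delta$ from $Z_t$. This merely pushes $\bdd Z_t$ down past $v$, and so leaves a copy of $E_s$. Thus $E_t$ is $E_s$ with $u-1$ one-handles attached.

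It follows that $E_t$ is a handlebody for $t$ just below $z(v_0)$. In the ball above this level, $\Lambda$ is a cone of straight segments from $v_0$, and its exterior there is a collar of its planar part. So the whole exterior is homeomorphic to $E_t$.

If $\Lambda$ is disconnected, treat each component in this way, using disjoint intervals of heights. The components are then separated by horizontal planes, so the exterior of $\Lambda$ is the connected sum of their exteriors.
\end{proof}

\section{Braid equivalence and crossing changes}\label{sec:braid}

\begin{theorem}\label{thm:main}
If the connectivity graph of a planar presentation $(M,h)$ is a tree, then $(M,h)$ is braid equivalent to an unknotted graph complement. Indeed, one braid move at each level $t_i$ turns $M$ into a connected sum of handlebodies.
\end{theorem}

\begin{proof}
By Lemma \ref{lemma:tree}, $T$ is a tree. For each vertex $v$ of $T$, let $X_v$ be the corresponding piece and let $(W_v,G_v)$ be its model from Lemma \ref{lemma:flat}, in its own copy of $(S^3,\Pi)$.

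An edge $e$ of $T$ from $v$ to $w$ is a surface $P_e$ that is an end of both $X_v$ and $X_w$. It therefore singles out a boundary sphere of $W_v$ and one of $W_w$. Join these spheres by a shell $S^2\times[0,1]$, respecting orientations, so that the annulus $S^1\times[0,1]$ joins their equators. Do this for every edge. Since $T$ is a tree, the result is a connected sum of copies of the pair $(S^3,\Pi)$, and so is again $(S^3,\Pi)$.

Consider the annulus belonging to $e$. Each circle of $\bdd P_e$ surrounds one endpoint of $G_v$ on one boundary circle of the annulus, and one endpoint of $G_w$ on the other. Join these two points by an arc in the annulus that is monotone in the $[0,1]$ coordinate, and put the arcs in general position. The arcs and the forests $G_v$ together form a drawing in $\Pi$ of a graph $\Lambda$, and all its double points lie in the annuli.

Choose the crossings by Lemma \ref{lemma:descend}. Realize each one by pushing the upper strand slightly off $\Pi$ within the spheres $S^2\times\{t\}$ of its shell. The exterior $E$ of $\Lambda$ is a connected sum of handlebodies.

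It remains to compare $E$ with $M$. The part of $E$ in $W_v$ is $X_v$. In each shell $\Lambda$ is a braid, so the part of $E$ in the shell is a product $P_e\times[0,1]$. Hence $E$ is obtained from the pieces $X_v$ by gluing the two copies of each $P_e$ by some homeomorphism $\phi_e:P_e\to P_e$, whereas $M$ is obtained by gluing them by the identity. The map $\phi_e$ preserves orientation, because the models and the shells were oriented compatibly with $M$. It carries each boundary circle to itself, because of the way the arcs were chosen. After an isotopy, which does not change $E$, it therefore fixes $\bdd P_e$ pointwise. The maps $\phi_e$ at level $t_i$ now constitute a braid move, and these moves turn $M$ into $E$.
\end{proof}

As an aside, suppose that we instead glue the two spheres belonging to each edge $e$ directly, by the identity of $P_e$ extended over the holes. We again get $S^3$, and now $M$ itself is the exterior of the graph $\bigcup_v G_v$. Since each $G_v$ is a forest, the horizontal circles $\bdd P^{t_i}$ bound disks that cut the neighborhood of this graph into balls. This recovers the harder direction of \cite[Proposition 2.3]{SS}, which refines Fox's reimbedding theorem \cite{F}.

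\section{Reimbedding without changing height}\label{sec:heegaard}

Let $p:S^3\to\R$ be the standard height function, with level spheres $S^t$ and with the two poles as its critical points. Submanifolds $N\subset S^3$ in this section are $3$-dimensional and in general position: $\bdd N$ is non-empty and misses the poles, and $p|\bdd N$ is Morse with distinct critical values. A {\em horizontal circle} is a component of a regular level of $p|\bdd N$. The exterior $M$ of $N$ is the closure of $S^3-N$. If $N$ contains both poles, then $p|M$ is a planar presentation. Braid moves on $M$ make sense in any case.

\begin{lemma}\label{lemma:realize}
If $M'$ is obtained from the exterior $M$ of $N$ by braid moves, then there is a height-preserving homeomorphism $N\cup_{\bdd}M'\to S^3$.
\end{lemma}

\begin{proof}
It is enough to consider one move, given by $\phi:P^t\to P^t$. Extend $\phi$ over $S^t$ by the identity. Then $N\cup_{\bdd} M'$ is $S^3$ cut along $S^t$ and reglued by $\phi$. An orientation preserving homeomorphism of the $2$-sphere is isotopic to the identity, and spreading such an isotopy over the levels just below $t$ gives the required homeomorphism.
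\end{proof}

Together with Theorem \ref{thm:main}, this gives:

\begin{cor}\label{cor:reimbed}
Suppose that $N\subset S^3$ contains both poles and that its exterior has a tree as connectivity graph. Then there is a height-preserving embedding of $N$ in $S^3$ whose exterior is a connected sum of handlebodies.
\end{cor}

\begin{cor}\label{cor:heegaard}
Suppose that a handlebody $H\subset S^3$ is cut into balls by disjoint disks whose boundaries are horizontal circles. Then there is a height-preserving embedding of $H$ in $S^3$ whose exterior is a handlebody.
\end{cor}

\begin{proof}
Let $N$ be the union of $H$ and a small ball around each pole that is not in $H$. The exterior $M$ of $N$ is connected. A horizontal circle in $\bdd H$ either is one of the given circles or is disjoint from them all, so it is null-homologous in $H$. Thus every horizontal circle in $\bdd N$ is null-homologous in $N$.

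Each component $P$ of a regular level of $M$ can therefore be completed to a $2$-cycle in $S^3$ by adding a chain in $N$. So no loop in the interior of $M$ crosses $P$ exactly once, and $P$ separates $M$. Hence $T$ is a tree, and by Lemma \ref{lemma:tree} so is $\Gamma$.

Reimbed $N$ by Corollary \ref{cor:reimbed}. The new exterior of $H$ is obtained from a connected sum of handlebodies by filling in the small balls, so it too is a connected sum of handlebodies. Its boundary is connected, so there is only one summand.
\end{proof}

\section{The width of satellite knots}\label{sec:width}

For a knot $K$ in general position with respect to $p$, choose one level sphere between each two consecutive critical values of $p|K$. Let $w(K,p)$ be the total number of points in which $K$ meets these spheres. The {\em width} $w(K)$ is the least value of $w(\,\cdot\,,p)$ on the isotopy class of $K$. A knot and its mirror image have the same width.

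\begin{cor}\label{cor:satellite}
Let $K$ be a knot in an unknotted solid torus $V\subset S^3$, let $f:V\to S^3$ be an embedding with knotted image, and let $K'=f(K)$. Then $w(K')\geq w(K)$.
\end{cor}

\begin{proof}
Isotope $f$ so that $w(K',p)=w(K')$ and $H=f(V)$ is in general position. Horizontal circles cut the torus $\bdd H$ into planar surfaces, so some level sphere contains a circle that is essential in $\bdd H$. Let $c$ be innermost in that sphere among such circles. The usual disk exchanges show that $c$ bounds a compressing disk for $\bdd H$. Since $H$ is knotted, this disk lies in $H$. So $c$ is a meridian, and Corollary \ref{cor:heegaard} gives a height-preserving embedding $g:H\to S^3$ whose exterior is a solid torus.

It remains to correct the framing. Let $\lambda\subset\bdd H$ be the image under $f$ of a meridian of the exterior of $V$. Let $\lambda'\subset\bdd H$ be the preimage under $g$ of a meridian of the exterior of $g(H)$. Up to isotopy each of them meets $c$ once, so they differ by a power of the Dehn twist along $c$.

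In the level surface of the exterior of $g(H)$, a Dehn twist along a curve parallel to $g(c)$ is a braid move. It is isotopic to the identity by an isotopy that rotates $g(c)$ once. So the move leaves the exterior a solid torus, and changes its attachment to $H$ by a Dehn twist along $c$. By Lemma \ref{lemma:realize} we may therefore choose $g$ so that $\lambda'=\lambda$.

Now $g\circ f$ extends to a homeomorphism of $S^3$, so $g(K')$ is isotopic to $K$ or its mirror image. Since $g$ preserves height,
\[ w(K)\leq w(g(K'),p)=w(K',p)=w(K'). \qedhere \]
\end{proof}

\begin{cor}\label{cor:sum}
Any two knots satisfy $w(K_1\# K_2)\geq\max\{w(K_1),w(K_2)\}$.
\end{cor}

\begin{proof}
By symmetry it suffices to show that $w(K_1\# K_2)\geq w(K_2)$. This is clear if $K_1$ is trivial. Otherwise apply Corollary \ref{cor:satellite} to the solid torus that follows $K_1$ and swallows $K_2$.
\end{proof}

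\end{document}
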